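\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\disk}{\mathbb D}
\newcommand{\BB}{\mathbb B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\bC}{\mathbf C}
\newcommand{\bP}{\mathbf P}
\newcommand{\bBr}{\mathbf{Br}}
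\newcommand{\bn}{\mathbf n}
\newcommand{\Kb}{\mathrm K^b}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Cat}{\mathrm{Cat}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Conf}{Conf}

\begin{document}

\title{$K$-matrices and Soergel bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Complexes of Soergel bimodules of type $A$ form a braided monoidal $(\infty,2)$-category. We prove that complexes of Soergel bimodules of type $B$, and of extended type $D$, form braided modules over it, with all higher coherences. The $K$-matrix is given by Rouquier complexes. Relative to the fiber functor there are exactly two such structures, and they are mirror images of each other.

Both results come from a lifting theorem, valid for any $\infty$-operad, which reduces coherent algebraic structures on Hecke categories to the corresponding structures on braid groups.
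\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Braided module categories}

The Hecke algebras of the symmetric groups are the endomorphism algebras of a braided monoidal category whose objects are the integers $n\geq 0$. The Hecke algebras of type $B$ form a module category over it, the action coming from the parabolic subgroups $W(B_m)\times S_n\subset W(B_{m+n})$. This module has a braiding of its own. The additional generator $T_0$ of type $B$ satisfies the \emph{reflection equation}
\begin{equation}\label{eq:RE}
T_0T_1T_0T_1=T_1T_0T_1T_0,
\end{equation}
and it extends to a family of isomorphisms $K_{m,n}$, the \emph{$K$-matrix}, which carries the last $n$ strands around a pole.

Such structures are called \emph{braided module categories} \cite{tDH,Enr,Bro}. They are to quantum symmetric pairs what braided monoidal categories are to quantum groups \cite{BK,Kol}, and the example above is the one which appears in Schur--Weyl duality \cite{BW}. Weelinck \cite{Wee} showed that the version relevant to symmetric pairs is governed by an operad $\cD$ of little disks in the orbifold $\mathbb C/\{\pm1\}$. A $\cD$-algebra consists of an $E_2$-algebra with an involution $\omega$ reversing the product, and a pointed module over it with a $K$-matrix twisted by $\omega$. We recall $\cD$ in \S\ref{ss:disks}.

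Liu, Mazel-Gee, Reutter, Stroppel and Wedrich \cite{LMRSW} categorified the type $A$ half of this picture. To our knowledge the problem of categorifying the other half, as a braided module, has remained open. We solve it here.

Fix a field $\kk$ of characteristic zero and let $R_n=\kk[x_1,\dots,x_n]$, with $\deg x_i=2$. Let $s_i$ exchange $x_i$ and $x_{i+1}$, and let $s_0$ change the sign of $x_1$. For a reflection $s$ of a polynomial ring $R$ put $B_s=R\otimes_{R^s}R$, and let $R_s$ be the bimodule $R$ with right action twisted by $s$. Consider the categories of graded $R_n$-bimodules generated, under tensor products, sums, shifts and summands, by
\[
\cS^A_n:\ B_{s_1},\dots,B_{s_{n-1}};\qquad
\cS^B_n:\ B_{s_0},B_{s_1},\dots,B_{s_{n-1}};\qquad
\cS^D_n:\ R_{s_0},B_{s_1},\dots,B_{s_{n-1}}.
\]
The last of these consists of the Soergel bimodules of type $D_n$, extended by the diagram automorphism. For $X\in\{A,B,D\}$ let $\cH^X_n$ be the stable $\infty$-category of bounded complexes over $\cS^X_n$. Let $\bH^X$ be the $(\infty,2)$-category with objects $n\geq0$, with $\End(n)=\cH^X_n$, and with no other nonzero morphisms. Passing to derived categories of bimodules gives a \emph{fiber functor} from $\bH^X$ to the symmetric monoidal Morita $(\infty,2)$-category $\bM$ of polynomial rings.

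\begin{theorem}\label{thm:intro existence}
Let $X$ be $B$ or $D$. The pair $(\bH^A,\bH^X)$ is a $\cD$-algebra over $\bM$. The product and the action are given by the external tensor product $\boxtimes$ of bimodules. The braiding and the $K$-matrix are the Rouquier complexes of the braids traced out by the little disks.
\end{theorem}

This is proved as Theorem \ref{thm:existence}. The involution $\omega$ acts on $\cH^A_n$ through $x_i\mapsto -x_{n+1-i}$. Writing $F_i$ for the Rouquier complex of $s_i$, one has for example $K_{m,1}=F_m\cdots F_1F_0F_1\cdots F_m$. The first layer of the structure is a natural equivalence
\begin{equation}\label{eq:natural}
K_{m,n}\otimes(Y\boxtimes Z)\simeq (Y\boxtimes\omega(Z))\otimes K_{m,n},\qquad Y\in\cH^X_m,\ Z\in\cH^A_n .
\end{equation}
The theorem says that these equivalences, for all $m$ and $n$, are compatible with composition, with $\boxtimes$, with the braiding and with one another, up to a coherent system of higher homotopies. Already for three disks this includes a categorical form of the three-dimensional reflection equation of \cite{IK}.

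The disks centered on the real axis form a suboperad $\cD^\R\subset\cD$. It encodes the product, the action and the involution, and forgets the braiding and the $K$-matrix.

\begin{theorem}\label{thm:intro uniqueness}
The space of $\cD$-algebra structures on $(\bH^A,\bH^X)$ over $\bM$ which extend the standard $\cD^\R$-algebra structure is equivalent to a set with two elements. They are the structure of Theorem \ref{thm:intro existence} and its mirror image.
\end{theorem}

This is proved as Theorem \ref{thm:uniqueness}. We do not assume that the braiding or the $K$-matrix is a Rouquier complex; that is part of the conclusion. We do assume compatibility with the fiber functor.

\begin{remark}
The $E_2$-structure on $\bH^A$ is due to \cite{LMRSW}, where it is also shown to be unique once the braiding of two strands is prescribed to be a Rouquier complex. An explicit dg treatment is given by Stroppel and Wedrich \cite{SW}. We use the foundations laid in \cite{LMRSW}, and we take from it the idea of rigidifying by the fiber functor. We do not use its braiding theorem, and our argument gives another proof of the existence statement in it.

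Outside type $A$, the closest result is that of Elias and Hogancamp \cite{EH}. Working in the diagrammatic Hecke category, they show that relative half twists lie in twisted Drinfeld centralizers, also in an $A_\infty$ sense. In type $B$ this provides \eqref{eq:natural} for each fixed pair $(m,n)$. It does not address the coherence between different pairs. Recent work on braided modules, such as \cite{CJR,SSS}, concerns $1$-categories.
\end{remark}

\subsection{Lifting from braid groups}

A $\cD$-algebra involves infinitely many homotopies, so we do not try to write them down. Instead we start from the braid groups, where the structure is visible in terms of configuration spaces, and prove that it lifts. Call an operation on braid groups \emph{parabolic} if, up to conjugation, it sends standard generators to standard generators, compatibly with an isomorphism of polynomial rings. Definition \ref{def:parabolic} makes this precise.

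\begin{theorem}\label{thm:intro lifting}
Let $\cO$ be any $\infty$-operad. An action of $\cO$ on braid groupoids by parabolic operations lifts to an action on the corresponding Hecke $(\infty,2)$-categories over $\bM$. The space of lifts is contractible.
\end{theorem}

The precise statement is Theorem \ref{thm:lifting}. Here is the reason that it holds. The fiber functor forgets almost everything about a Rouquier complex. However, it is fully faithful on Soergel bimodules themselves, even at the level of mapping spaces, because bimodules have no negative extensions. So a monoidal functor which preserves Soergel bimodules is determined, with all of its coherences, by its effect on the polynomial ring. It remains to recognize such functors from their effect on braids. This is possible because $B_s$ is, up to shift, the cone of an essentially unique map from the identity to the Rouquier complex $F_s$. The use of this cone, and the use of negative extensions to control naturality, are both found in \cite{EH}.

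In particular we never compute a chain map between tensor products of Rouquier complexes.

\section{The lifting theorem}

\subsection{Enriched $\infty$-categories}

We write $(1)$ for the grading shift which lowers degrees by one, and $[1]$ for the cohomological shift. Morphisms of graded objects have degree zero. A \emph{polynomial ring} is a graded polynomial $\kk$-algebra on finitely many generators of degree $2$.

We need the following foundational facts. The first two are from \cite[\S\S3--6]{LMRSW}, and the third is from \cite[\S6.3]{GH}.

\begin{enumerate}
\item[(F1)] Let $\Add$ and $\St$ be the symmetric monoidal $\infty$-categories of small idempotent complete $\kk$-linear $\infty$-categories with a grading shift which are additive, respectively stable. The forgetful functor $\St\to\Add$ has a symmetric monoidal left adjoint $\Kb$. For an ordinary category $\cS$, the object $\Kb(\cS)$ is the $\infty$-category of bounded complexes, and $\cS\to\Kb(\cS)$ is fully faithful.

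\item[(F2)] The $\infty$-category $\Cat[\St]$ of $\St$-enriched $\infty$-categories is symmetric monoidal, and its tensor product distributes over coproducts. It contains a commutative algebra $\bM$ whose objects are polynomial rings. The morphisms $R'\to R$ form the derived $\infty$-category of graded $(R,R')$-bimodules which are perfect over $R$. Composition is the derived tensor product and the symmetric monoidal structure is $\otimes_\kk$. We put $\cM_R=\End_{\bM}(R)$.

\item[(F3)] An algebra $\cH\in\Alg(\St)$ has a delooping $\BB\cH\in\Cat[\St]$, and $\BB$ preserves tensor products. Write $\bC^\simeq$ for the space of objects of $\bC\in\Cat[\St]$. Evaluation at the base object gives a map $\Map(\BB\cH,\bC)\to\bC^\simeq$ whose fiber over $c$ is $\Map_{\Alg(\St)}(\cH,\End_\bC(c))$. The space $(\BB\cH)^\simeq$ is the classifying space of the $\infty$-group of invertible objects of $\cH$.
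\end{enumerate}

Let $\Pic(\bC)$ be the fundamental groupoid of $\bC^\simeq$. Its morphisms are the isomorphism classes of invertible $1$-morphisms. Thus $\Pic(\BB\cH)$ is the one-object groupoid of the usual Picard group $\Pic(\cH)$.

Put $\bP=\Pic(\bM)$. An isomorphism $\phi\colon R'\to R$ of polynomial rings gives an invertible $(R,R')$-bimodule $R_\phi$, and $\phi\mapsto[R_\phi]$ is a symmetric monoidal functor to $\bP$. Conjugation by $R_\phi$ is a monoidal equivalence $\phi_*\colon\cM_{R'}\to\cM_R$.

Since $\bM$ and $\bP$ are commutative algebras, the slices
\[
\cC=\Cat[\St]_{/\bM},\qquad \cG=\mathrm{Gpd}_{/\bP}
\]
are symmetric monoidal \cite[\S2.2.2]{Lur}. An algebra in $\cC$ is an algebra in $\Cat[\St]$ together with an algebra map to $\bM$; this is what we mean by an algebra \emph{over $\bM$}. The functor $\Pic\colon\cC\to\cG$ is lax symmetric monoidal.

\subsection{Hecke data}

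For a reflection $s$ of a polynomial ring $R$, let
\begin{equation}\label{eq:Fs}
F_s=\big(B_s(2)\longrightarrow R(2)\big)
\end{equation}
be the Rouquier complex, placed in degrees $0$ and $1$, with differential given by multiplication. Its cohomology is $R_s$, in degree zero. The bimodule $B_s$ is generated by $1\otimes 1$, so it is indecomposable.

\begin{definition}\label{def:datum}
Let $G$ be a group acting on a polynomial ring $R$, with a generating set $S=S_1\sqcup S_0$ whose elements act as reflections. Let $\cS\subset\cM_R$ be the smallest full subcategory which contains $R$, the bimodules $B_s$ for $s\in S_1$ and the bimodules $R_s$ for $s\in S_0$, and which is closed under tensor products, sums, grading shifts and summands. Put $\cH=\Kb(\cS)$. For $s\in S_1$ define $F_s$ by \eqref{eq:Fs}, and for $s\in S_0$ put $F_s=R_s$.

We call $(R,G,S)$ a \emph{Hecke datum} if $s\mapsto F_s$ extends to a homomorphism $F\colon G\to\Pic(\cH)$.
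\end{definition}

The objects of $\cS$ are ordinary bimodules, free on either side. There are no negative extensions between them, so $\cS$ is an ordinary monoidal category. By (F1) its inclusion in $\cM_R$ extends to a monoidal functor
\[
U\colon\cH\to\cM_R,
\]
the fiber functor. We have $U(F_\gamma)\simeq R_\gamma$ for all $\gamma\in G$, since this holds for generators. So $\BB\cH$ is an object of $\cC$, the one-object groupoid $\BB G$ is an object of $\cG$, and $F\colon \BB G\to\Pic(\BB\cH)$ is a morphism in $\cG$.

Given a family of Hecke data, we take coproducts and obtain
\[
\bH=\coprod_n\BB\cH_n\in\cC,\qquad \bBr=\coprod_n\BB G_n\in\cG,\qquad F\colon\bBr\to\Pic(\bH).
\]

\begin{lemma}\label{lem:cartesian}
For a Hecke datum, the following square of spaces is cartesian.
\begin{equation}\label{eq:objects}
\begin{tikzcd}
(\BB\cH)^\simeq\ar[r]\ar[d]&\Pic(\BB\cH)\ar[d]\\
\bM^\simeq\ar[r]&\bP
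\end{tikzcd}
\end{equation}
\end{lemma}

\begin{proof}
The horizontal maps are $1$-truncations, so it suffices to show that the left map is an isomorphism on $\pi_j$ for $j\geq2$. On either side, $\pi_2$ is the group of automorphisms of the monoidal identity $R$, which is $\kk^\times$. For $j>2$, the group $\pi_j$ consists of the self-extensions of $R$ of degree $2-j$. These vanish in $\cH$ and in $\cM_R$.
\end{proof}

The next lemma is a form of the cone argument of \cite[\S3]{EH}.

\begin{lemma}\label{lem:cone}
Let $t\in S_1$, and suppose that $\cH$ contains a cofiber sequence
\[
R(2)[-1]\xrightarrow{\ f\ }F_t\longrightarrow Y(2)
\]
in which $U(Y)$ is indecomposable. Then $Y\simeq B_t$.
\end{lemma}

\begin{proof}
Let $\nu\colon R(2)[-1]\to F_t$ be the inclusion of the term of degree one. Its cofiber is $B_t(2)$. Every chain map $R(2)[-1]\to F_t$ is a scalar multiple of $\nu$, since the degree zero endomorphisms of $R$ are scalars. So $f=\lambda\nu$ with $\lambda\in\kk$. If $\lambda=0$ then $U(Y)(2)\simeq R_t\oplus R(2)$ is decomposable. Hence $\lambda\neq0$, and $f$ has the same cofiber as $\nu$.
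\end{proof}

\subsection{Lifting one operation}

\begin{definition}\label{def:parabolic}
Let $(R^i,G^i,S^i)$, for $1\leq i\leq r$, and $(R,G,S)$ be Hecke data. Consider a homomorphism and an isomorphism
\[
g\colon G^1\times\dots\times G^r\to G,\qquad \phi\colon R^1\otimes\dots\otimes R^r\xrightarrow{\sim}R
\]
such that $\phi$ is equivariant with respect to $g$, and such that $g(S^i_1)\subset S_1$ and $g(S^i_0)\subset S_0$ for all $i$. Then $(g,[R_\phi])$ is a morphism $\prod_i\BB G^i\to\BB G$ in $\cG$. Any morphism isomorphic to one of this form is called \emph{parabolic}.

For families of Hecke data, a morphism $\bBr^1\times\dots\times\bBr^r\to\bBr$ in $\cG$ is \emph{parabolic} if its restriction to each connected component is. We allow $r=0$.
\end{definition}

Applying $\Pic$ and restricting along the functors $F$ gives a map
\begin{equation}\label{eq:rho}
\rho\colon\Map_\cC(\bH^1\otimes\dots\otimes\bH^r,\bH)\longrightarrow\Map_\cG(\bBr^1\times\dots\times\bBr^r,\Pic(\bH)).
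\end{equation}

\begin{proposition}\label{prop:key}
If $g$ is parabolic, then the homotopy fiber of $\rho$ over $F\circ g$ is contractible. For $g$ given by a pair $(g,\phi)$ as above, its point is the functor which applies $\phi_*$ termwise to external tensor products of complexes.
\end{proposition}

\begin{proof}
Both sides of \eqref{eq:rho} are products, over the components of the source, of disjoint unions over the components of the target. So we may assume that every family has one member and that $g$ is given by $(g,\phi)$. Put
\[
R'=\bigotimes_iR^i,\qquad G'=\prod_iG^i,\qquad \cS'=\bigotimes_i\cS^i,\qquad\cH'=\bigotimes_i\cH^i\simeq\Kb(\cS'),
\]
and let $U'\colon\cH'\to\cM_{R'}$ be the product of the fiber functors. We regard an object of $\cH^i$ as an object of $\cH'$ by placing the identity in the other factors. Then $\cS'$ is generated, under tensor products, sums, shifts and summands, by the bimodules $B_s$ with $s\in S^i_1$ and $R_s$ with $s\in S^i_0$.

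By the definition of mapping spaces in a slice, the fiber which we must compute is the total fiber of the square
\begin{equation}\label{eq:unpointed}
\begin{tikzcd}
\Map(\BB\cH',\BB\cH)\ar[r]\ar[d]&\Map(\BB G',\Pic(\BB\cH))\ar[d]\\
\Map(\BB\cH',\bM)\ar[r]&\Map(\BB G',\bP)
\end{tikzcd}
\end{equation}
at the point given by $U'$, $F\circ g$ and $[R_\phi]$.

Evaluation at the base object maps \eqref{eq:unpointed} to \eqref{eq:objects}. The total fiber of the latter is contractible by Lemma \ref{lem:cartesian}, and the bimodule $R_\phi$ gives a point of it. So we may replace \eqref{eq:unpointed} by the square of fibers of the evaluation maps. By (F3) and (F1), this square is
\[
\begin{tikzcd}
\Map_{\Alg(\Add)}(\cS',\cH)\ar[r]\ar[d]&\Hom(G',\Pic(\cH))\ar[d]\\
\Map_{\Alg(\Add)}(\cS',\cM_R)\ar[r]&\Hom(G',\Pic(\cM_R)),
\end{tikzcd}
\]
and the base point is now given by $\phi_*U'$ and $F\circ g$. The right column consists of sets. Therefore the total fiber is the space of monoidal functors $\Phi\colon\cS'\to\cH$, equipped with a monoidal equivalence $U\Phi\simeq\phi_*U'$, whose extension to complexes has the property that
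\begin{equation}\label{eq:property}
\Phi(F_s)\simeq F_{g(s)}\qquad\text{for all } s\in S^1\sqcup\dots\sqcup S^r.
\end{equation}

We claim that any such $\Phi$ takes values in $\cS\subset\cH$. It is enough to check this on generators. For $s\in S^i_0$ it is the content of \eqref{eq:property}. For $s\in S^i_1$, put $t=g(s)$ and apply $\Phi$ to the cofiber sequence $R'(2)[-1]\to F_s\to B_s(2)$. We obtain a cofiber sequence
\[
R(2)[-1]\longrightarrow F_t\longrightarrow\Phi(B_s)(2).
\]
By the equivariance of $\phi$ we have $U\Phi(B_s)\simeq\phi_*(B_s)\simeq B_t$, which is indecomposable. Lemma \ref{lem:cone} gives $\Phi(B_s)\simeq B_t$, and the claim follows.

The inclusions $\cS\subset\cH$ and $\cS\subset\cM_R$ are fully faithful functors of $\infty$-categories, hence monomorphisms in $\Alg(\Add)$. So the space of lifts of $\phi_*U'$ to $\cH$ which take values in $\cS$ is the space of factorizations of $\phi_*U'$ through $\cS\subset\cM_R$. This space is contractible, because $\phi_*U'$ sends each generator of $\cS'$ to a generator of $\cS$. Finally, the resulting functor does satisfy \eqref{eq:property}, since $\phi_*$ takes the multiplication map of $B_s$ to that of $B_{g(s)}$.
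\end{proof}

\subsection{Lifting algebras}

\begin{theorem}\label{thm:lifting}
Let $\cO$ be an $\infty$-operad. For each color $c$ choose a family of Hecke data, with associated objects $\bH_c\in\cC$ and $\bBr_c\in\cG$. Suppose that the $\bBr_c$ form an $\cO$-algebra in $\cG$, all of whose operations are parabolic. Consider the space of pairs consisting of
\begin{enumerate}
\item an $\cO$-algebra structure on the objects $\bH_c$ of $\cC$, and
\item the structure of a morphism of $\cO$-algebras in $\cG$ on the functors $F\colon\bBr_c\to\Pic(\bH_c)$.
\end{enumerate}
This space is contractible.
\end{theorem}

\begin{proof}
Give the arrow category $\cG^{\Delta^1}$ its pointwise symmetric monoidal structure, and form the pullback of $\infty$-operads
\[
\cK=\cC\times_{\cG}\cG^{\Delta^1}
\]
along $\Pic$ and the target functor. A color of $\cK$ is an object $\bH\in\cC$ with a morphism $\bBr\to\Pic(\bH)$ in $\cG$. The source functor is a map of $\infty$-operads $p\colon\cK\to\cG$. The space in the statement is the space of lifts of $\cO\to\cG$ along $p$ which send each color $c$ to $(\bH_c,F)$.

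The space of operations in $\cK$ from $(\bH_{c_1},F),\dots,(\bH_{c_r},F)$ to $(\bH_c,F)$ is
\[
\Map_\cC\Big(\bigotimes_i\bH_{c_i},\bH_c\Big)\times_{\Map_\cG(\prod_i\bBr_{c_i},\,\Pic(\bH_c))}\Map_\cG\Big(\prod_i\bBr_{c_i},\bBr_c\Big),
\]
and $p$ is the projection to the last factor. Its fiber over an operation $g$ is thus the fiber of $\rho$ over $F\circ g$. By Proposition \ref{prop:key}, this is contractible when $g$ comes from $\cO$.

Let $\cO'$ be the full suboperad of $\cO\times_\cG\cK$ on the colors $(c,\bH_c,F)$. We have just shown that $\cO'\to\cO$ is an equivalence on all spaces of operations. It is also surjective on colors, so it is an equivalence of $\infty$-operads. Its space of sections, which is the space in the statement, is therefore contractible.
\end{proof}

\section{Braids in an orbifold}

\subsection{Little disks}\label{ss:disks}

Let $\disk\subset\mathbb C$ be the open unit disk. We consider two surfaces with an involution. The first is $\Sigma_a=\disk_+\sqcup\disk_-$, where the involution sends $z\in\disk_\pm$ to $-z\in\disk_\mp$. The second is $\Sigma_b=\disk$, with the involution $z\mapsto-z$.

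\begin{definition}
The topological operad $\cD$ has two colors $a$ and $b$. The space $\cD(c_1,\dots,c_r;c)$ consists of the equivariant embeddings
\[
\Sigma_{c_1}\sqcup\dots\sqcup\Sigma_{c_r}\longrightarrow\Sigma_c
\]
which on each disk have the form $z\mapsto\lambda z+\mu$ with $\lambda>0$. An operation is \emph{real} if all the centers $\mu$ are real. The real operations form a suboperad $\cD^\R$.
\end{definition}

An operation has at most one input of color $b$. If it has one, then its output has color $b$ and that input is centered at the origin. The operations of color $a$ which send each $\disk_+$ into $\disk_+$ form the little disks operad $E_2$. The involution $\omega\in\cD(a;a)$ exchanges $\disk_+$ and $\disk_-$.

Recording the centers of the disks $\disk_+$ gives homotopy equivalences
\begin{equation}\label{eq:centers}
\begin{aligned}
\cD(a^r;a)&\simeq\{\pm\}^r\times\{\mu\in\mathbb C^r\mid\mu_i\neq\mu_j\text{ for }i\neq j\},\\
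\cD(a^r;b)\simeq\cD(b,a^r;b)&\simeq\{\mu\in(\mathbb C^\times)^r\mid\mu_i\neq\pm\mu_j\text{ for }i\neq j\}.
\end{aligned}
\end{equation}
These are complements of reflection arrangements of types $A$ and $B$, and the real operations correspond to the real chambers. In particular, every component of a space of operations of $\cD$ meets $\cD^\R$, and the components of the spaces of operations of $\cD^\R$ are contractible.

\subsection{Configuration spaces}

For $\Sigma=\Sigma_a$ or $\Sigma_b$, let $\Conf_n(\Sigma)$ be the space of invariant subsets $Z\subset\Sigma$ which consist of $n$ free orbits. Put $\Conf(\Sigma)=\coprod_n\Conf_n(\Sigma)$. Taking images under embeddings makes $(\Conf(\Sigma_a),\Conf(\Sigma_b))$ into a $\cD$-algebra in spaces.

Attach to a configuration $Z$ the polynomial ring
\[
R_Z=\kk[x_z\mid z\in Z]/(x_z+x_{-z}),
\]
where $-z$ denotes the image of $z$ under the involution. A path of configurations gives an equivariant bijection between its ends, and so an isomorphism of rings. An operation $e$ gives a bijection $Z_1\sqcup\dots\sqcup Z_r\to e(Z_1,\dots,Z_r)$, and so an isomorphism
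\begin{equation}\label{eq:phi}
\phi_e\colon R_{Z_1}\otimes\dots\otimes R_{Z_r}\xrightarrow{\sim}R_{e(Z_1,\dots,Z_r)}.
\end{equation}
These bijections are natural for paths of configurations and paths of operations. They also respect composition of operations and permutation of inputs. Hence the fundamental groupoids of $\Conf(\Sigma_a)$ and $\Conf(\Sigma_b)$ form a $\cD$-algebra in $\cG$.

The real configurations form a contractible subspace of each $\Conf_n(\Sigma)$, which we use as a base point. Number the points which lie in $\disk_+$, respectively on the positive real axis, as $z_1<\dots<z_n$. Setting $x_i=x_{z_i}$ identifies $R_Z$ with $R_n$.

By \cite{Bri}, the fundamental groups of $\Conf_n(\Sigma_a)$ and $\Conf_n(\Sigma_b)$ are the Artin groups $\mathrm{Br}(A_{n-1})$ and $\mathrm{Br}(B_n)$. Call a real interval between two consecutive points of $Z$ a \emph{gap}. The standard generators correspond to the orbits of gaps, and each is the counterclockwise half twist along the gaps in its orbit. The generator $\sigma_i$ for $i\geq1$ belongs to $[z_i,z_{i+1}]$. The generator $\sigma_0$ belongs to the central gap $[-z_1,z_1]$ in $\Sigma_b$. In all cases $\sigma_i$ acts on $R_n$ as $s_i$.

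\subsection{Hecke categories of classical type}

We use the following three families. For $n=0$ the group is trivial in each case.
\[
\begin{array}{c|c|c|c}
X&G&S_1&S_0\\ \hline
A&\mathrm{Br}(A_{n-1})&\sigma_1,\dots,\sigma_{n-1}&\emptyset\\
B&\mathrm{Br}(B_n)&\sigma_0,\sigma_1,\dots,\sigma_{n-1}&\emptyset\\
D&\mathrm{Br}(B_n)&\sigma_1,\dots,\sigma_{n-1}&\sigma_0
\end{array}
\]

\begin{lemma}
Together with the ring $R_n$, each row is a Hecke datum.
\end{lemma}

\begin{proof}
Rouquier \cite{Rou} proved that the complexes $F_s$ attached to the simple reflections of a finite Coxeter group are invertible and satisfy the braid relations up to homotopy; see also \cite{EMTW}. This covers types $A$ and $B$.

In type $D$ it remains to check the relations involving $F_0=R_{s_0}$. For any reflection $t$, conjugation by $R_{s_0}$ takes the Rouquier complex of $t$ to that of $s_0ts_0$. So $F_0$ commutes with $F_i$ for $i\geq2$. The relation $F_0F_1F_0F_1\simeq F_1F_0F_1F_0$ says that the Rouquier complexes of $s_0s_1s_0$ and $s_1$ commute. This is one of the braid relations for $W(D_n)$.
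\end{proof}

The associated objects of $\cC$ are the $(\infty,2)$-categories $\bH^A$, $\bH^B$ and $\bH^D$ of the introduction. The groupoid $\bBr^A$ is the fundamental groupoid of $\Conf(\Sigma_a)$. Both $\bBr^B$ and $\bBr^D$ are the fundamental groupoid of $\Conf(\Sigma_b)$.

\begin{theorem}\label{thm:existence}
Let $X$ be $B$ or $D$. There is a $\cD$-algebra structure on $(\bH^A,\bH^X)$ in $\cC$ for which $F$ is a morphism of $\cD$-algebras $(\bBr^A,\bBr^X)\to(\Pic(\bH^A),\Pic(\bH^X))$. The space of such data is contractible. A real operation $e$ acts by $(\phi_e)_*\circ\boxtimes$, and the components of the equivalence attached to a path of operations are the Rouquier complexes of the braids which it traces out.
\end{theorem}

\begin{proof}
We check that the operations on $(\bBr^A,\bBr^X)$ are parabolic. Every operation is connected by a path to a real one, so consider a real operation $e$. It takes real configurations to real configurations. It takes gaps to gaps, since the images of different disks are disjoint. It takes central gaps to central gaps and noncentral gaps to noncentral gaps, and it preserves orientations. Therefore it sends $\sigma_0$ to $\sigma_0$, and each $\sigma_i$ with $i\geq1$ to some $\sigma_j$ with $j\geq1$. Together with the isomorphism \eqref{eq:phi}, it satisfies Definition \ref{def:parabolic}.

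Theorem \ref{thm:lifting} now gives existence and contractibility. The description of real operations is the last sentence of Proposition \ref{prop:key}. The description of paths holds because $F$ is a morphism of algebras.
\end{proof}

The $K$-matrix is attached to the path in $\cD(b,a;b)$ which moves $\disk_+$ from the right of the central disk to its left, through the upper half plane. This path ends at the action precomposed with $\omega$, which accounts for the form of \eqref{eq:natural}.

\begin{remark}
One may enlarge $\cD$ by allowing all $\lambda\in\mathbb C^\times$, so that the disks can rotate. The larger operad still acts on the configuration spaces, and each of its operations is still connected to a real one. So the proof above applies unchanged, and the braided module $\bH^X$ is balanced.
\end{remark}

\section{Uniqueness}

The fiber functor determines the braiding of two strands only up to quasi-isomorphism. We first list the candidates, and then eliminate all but two of them in the Grothendieck group.

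\subsection{Invertible complexes in rank one}

\begin{lemma}\label{lem:rank one}
Let $s$ be a reflection of $R$, let $\cS$ be generated by $B_s$, and let $Y\in\Kb(\cS)$ be invertible with $U(Y)\simeq R_s$. Then $Y\simeq F_s^{p}$ for an odd integer $p$.
\end{lemma}

\begin{proof}
Write $B=B_s$. Since $B\otimes_RB\cong B\oplus B(-2)$, the indecomposable objects of $\cS$ are the shifts of $R$ and $B$. The morphisms which factor through sums of shifts of $B$ form a tensor ideal. The quotient by it is the category of graded free $R/(\alpha)$-modules, where $\alpha$ is a root for $s$. A minimal invertible complex of such modules has total rank one, as one sees by tensoring with $\kk$. So the minimal complex of any invertible object of $\Kb(\cS)$ has exactly one summand which is a shift of $R$.

The image of $F_s$ in the quotient lies in cohomological degree one. We can therefore choose $p$ so that, in the minimal complex of $Z=Y\otimes F_s^{-p}$, the shift of $R$ lies in cohomological degree zero. Note that $U(Z)$ is $R$ or $R_s$.

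The complex $Z\otimes B$ is a bounded complex of graded free modules over the ring $R\otimes_{R^s}R$. Its cohomology is $U(Z)\otimes B\cong B$, which is free of rank one and lies in degree zero. Hence $Z\otimes B$ is homotopy equivalent to $B$, and so is $Z^{-1}\otimes B$. Tensoring with $Z^{-1}$, we find for $i\neq0$ and all $j$ that
\[
\Hom(B(j),Z[i])\cong\Hom(B(j),R[i])=0,\qquad \Hom(Z[i],B(j))\cong\Hom(R[i],B(j))=0 .
\]

Suppose that the top term of $Z$ lies in degree $i>0$. It has a summand $B(j)$, whose inclusion is a chain map $B(j)\to Z[i]$. By minimality this map is not null-homotopic, a contradiction. Dually, the bottom term does not lie in negative degree. So $Z$ is a single bimodule, isomorphic to $U(Z)$ and having a shift of $R$ as a summand. Thus $Z\simeq R$ and $Y\simeq F_s^p$. Since $U(F_s^p)\simeq R_{s^p}$, the integer $p$ is odd.
\end{proof}

\subsection{Powers of the generators}

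\begin{lemma}\label{lem:powers}
Let $p$ and $l$ be odd integers.
\begin{enumerate}
\item If $F_1^pF_2^pF_1^p\simeq F_2^pF_1^pF_2^p$ in $\cH^A_3$, then $p=\pm1$.
\item If $p=\pm1$ and $F_0^lF_1^pF_0^lF_1^p\simeq F_1^pF_0^lF_1^pF_0^l$ in $\cH^B_2$, then $l=p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{Soe}, the Grothendieck groups of these categories are the Hecke algebras, which are free over the ring of Laurent polynomials in the grading shift. Put $q=[R(-2)]$, $b_i=[B_{s_i}]$ and $T_i=b_i-1$. Then $[F_i]=q^{-1}T_i$ and $b_i^2=(1+q)b_i$. Hence, for odd $p$,
\[
T_i^p=-1+\lambda_pb_i,\qquad\lambda_p=\frac{1+q^p}{1+q}.
\]
The elements $\lambda_p$ are nonzero and pairwise distinct, with $\lambda_1=1$ and $\lambda_{-1}=q^{-1}$.

In type $A_2$ we have $b_1b_2b_1-b_2b_1b_2=q(b_1-b_2)$. Expanding gives
\[
T_1^pT_2^pT_1^p-T_2^pT_1^pT_2^p=\lambda_p(1-\lambda_p)(1-q\lambda_p)(b_1-b_2),
\]
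which proves (1).

In type $B_2$ we have $b_0b_1b_0b_1-b_1b_0b_1b_0=2q(b_0b_1-b_1b_0)$. Expanding gives
\[
(T_0^lT_1^p)^2-(T_1^pT_0^l)^2=\lambda_l\lambda_p\big(2-(1+q)(\lambda_l+\lambda_p)+2q\lambda_l\lambda_p\big)(b_0b_1-b_1b_0).
\]
The middle factor equals $(1-q)(1-\lambda_l)$ when $p=1$, and $(1-q)(\lambda_l-q^{-1})$ when $p=-1$. This proves (2).
\end{proof}

\subsection{Classification of the braided structures}

Let $X$ be $B$ or $D$. By the \emph{standard} $\cD^\R$-algebra we mean the restriction of the algebra of Theorem \ref{thm:existence}. By Theorem \ref{thm:lifting} it is the unique lift of the $\cD^\R$-algebra $(\bBr^A,\bBr^X)$. Complex conjugation of the centers is an automorphism of $\cD$ which fixes $\cD^\R$. Pulling back along it gives the \emph{mirror image} of a $\cD$-algebra.

\begin{theorem}\label{thm:uniqueness}
The space of extensions of the standard $\cD^\R$-algebra $(\bH^A,\bH^X)$ to a $\cD$-algebra in $\cC$ is equivalent to a set with two elements, namely the algebra of Theorem \ref{thm:existence} and its mirror image.
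\end{theorem}

\begin{proof}
\emph{Step 1: the space is discrete.} Let $\cO$ be the suboperad of $\cC$ with colors $\bH^A$ and $\bH^X$ whose spaces of operations are the components containing the image of a real operation. Since every operation of $\cD$ is connected to a real one, every extension takes values in $\cO$. By Proposition \ref{prop:key}, the map $\rho$ identifies each space of operations of $\cO$ with a union of components of the groupoid $\Map_\cG(\prod_i\bBr_{c_i},\Pic(\bH_c))$. In particular these spaces are $1$-types, and maps to $\cO$ factor uniquely through the $1$-truncation of their source.

The $1$-truncation of $\cD$ is the operad in groupoids whose objects are the components of $\cD^\R$, and whose morphisms are the homotopy classes of paths in $\cD$ between them. The operad $\cD^\R$ is equivalent to its discrete operad of objects. So we are extending a pseudofunctor along an inclusion which is bijective on colors and on operations. Such an extension amounts to a compatible choice of a $2$-morphism for each path, and it has no nontrivial automorphisms.

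By Proposition \ref{prop:key} again, the $2$-morphism attached to a path $\gamma$ is determined by its components
\[
\gamma(\bn)\in\Pic(\cH_n),\qquad \bn=(n_1,\dots,n_r),\quad n=n_1+\dots+n_r,
\]
where $\cH_n$ is $\cH^A_n$ or $\cH^X_n$ according to the output color. Here we use the morphism $F$ of $\cD^\R$-algebras to identify the value of each real operation on $\bn$ with the object $n$, compatibly with composition. The components are multiplicative under concatenation of paths. Precomposing $\gamma$ with real operations evaluates $\gamma$ on the corresponding sums of integers. Postcomposing with a real operation $e$ applies $(\phi_e)_*\circ\boxtimes$. Finally, since we work over $\bM$, a path $\gamma$ from $e$ to $e'$ satisfies
\begin{equation}\label{eq:over}
U(\gamma(\bn))\simeq R_{\phi_{e'}\phi_e^{-1}}.
\end{equation}

\emph{Step 2: an extension is determined by two objects.} Let $\beta$ be the counterclockwise half twist of two disks in $\cD(a,a;a)$. Let $\kappa$ be the path in $\cD(a;b)$ which moves $\disk_+$ from the positive to the negative real axis through the upper half plane. Put
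\[
C=\beta(1,1)\in\Pic(\cH^A_2),\qquad K=\kappa(1)\in\Pic(\cH^X_1).
\]

Each object $n$ of $\bH^A$ or $\bH^X$ is the value of a real operation on $n$ copies of the object $1$ of $\bH^A$. By precomposing with these operations, we see that all components are determined by the components $\gamma(1,\dots,1)$ for paths $\gamma$ whose inputs all have color $a$.

By \eqref{eq:centers} and \cite{Bri}, any such path is a product of elementary half twists and their inverses. An elementary half twist either exchanges two adjacent disks or carries the innermost disk past the origin. It is obtained from $\beta$, respectively $\kappa$, by permuting inputs, precomposing some of them with $\omega$, and postcomposing with a real operation. As $\omega$ fixes the object $1$, its component at $(1,\dots,1)$ is a copy of $C$ on the two strands concerned, respectively a copy of $K$ on the first strand. So $C$ and $K$ determine the extension.

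\emph{Step 3: there are two possibilities.} By \eqref{eq:over} we have $U(C)\simeq R_{s_1}$, so Lemma \ref{lem:rank one} gives $C\simeq F_1^p$ with $p$ odd. The braid relation among paths in $\cD(a^3;a)$ gives the hypothesis of Lemma \ref{lem:powers}(1). Hence $p=\pm1$.

Likewise $U(K)\simeq R_{s_0}$. If $X=B$, then $K\simeq F_0^l$ with $l$ odd by Lemma \ref{lem:rank one}. The four-term braid relation among paths in $\cD(a^2;b)$ gives the hypothesis of Lemma \ref{lem:powers}(2), so $l=p$.

If $X=D$, write $R=\kk[x_1]$. There are no nonzero bimodule maps between shifts of $R$ and of $R_{s_0}$. So $K\simeq K'\oplus(K''\otimes R_{s_0})$, where $K'$ and $K''$ are bounded complexes of graded free $R$-modules. The cohomology of $K'$ is a summand of $R_{s_0}$ on which the left and right actions agree, so it vanishes. Thus $K'\simeq0$ and $K''\simeq R$, and $K\simeq R_{s_0}$.

In both cases the extension is determined by $p=\pm1$. The algebra of Theorem \ref{thm:existence} has $C=F_1$, and its mirror image has $C=F_1^{-1}$. These are not isomorphic, since their classes in the Hecke algebra differ.
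\end{proof}

\end{document}
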